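# Nonlinear Compressed Sensing without a Non-Gaussian Penalty via Pairwise Stein Identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recovery bound of Goldstein and Wei for nonlinear compressed sensing with i.i.d. non-Gaussian entries contains a discrepancy term that does not decrease with the number of measurements. We remove this term whenever the law of the entries dominates a multiple of Lebesgue measure on a known interval and the link satisfies a slope condition, which we verify for monotone links such as the sign function. The resulting error has the same order as under Gaussian sensing, for every closed constraint set. The estimator knows neither the link nor the sensing law, and neither needs to be smooth. For general sensing laws we replace the known one-bit bound on the discrepancy term by its square, and show that no estimator can do better, up to a logarithmic factor.

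*Keywords:* single-index model, one-bit sensing, Stein identity, Gaussian mean width, generic chaining.

## 1. Introduction

Let $(y_1,\mathbf a_1),\dots,(y_m,\mathbf a_m)$ be independent copies of a pair $(y,\mathbf a)\in\mathbb R\times\mathbb R^d$ such that

$$E[y\mid \mathbf a]=\theta(S),\qquad S=\langle \mathbf a,\mathbf x\rangle. \tag{1.1}$$

The entries of $\mathbf a$ are independent copies of a random variable $a$, and the link $\theta$ is unknown. We wish to estimate the unit vector $\mathbf x$, given a closed set $K\subseteq\mathbb R^d$ that describes its structure.

Under Gaussian sensing, constrained least squares recovers the direction of $\mathbf x$ at a rate governed by a Gaussian mean width [19, 20]. This extends to elliptical sensing [12]. Non-Gaussian independent entries were treated in [2], and then by Goldstein and Wei [14]. For subgaussian $y$ and standardized subgaussian $a$, the main theorem of [14] states that a least squares type estimator satisfies, with probability at least $1-4e^{-u}$,

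$$\|\widehat{\mathbf x}^{\rm LS}_m-\lambda\mathbf x\|_2\le 2\alpha+C(\|a\|_{\psi_2}^2+\|y\|_{\psi_2}^2)\frac{\omega+u}{\sqrt m},\qquad \lambda=E[yS],\quad \alpha=\|E[y\mathbf a]-\lambda\mathbf x\|_2. \tag{1.2}$$

Here $\omega$ is the width of the descent cone of $K$ at $\lambda\mathbf x\in K$, $m\ge\omega^2$ and $u\ge2$.

The term $\alpha$ is a true bias. If $a$ is uniform on $[-\sqrt3,\sqrt3]$, $\theta$ is the sign function and $\mathbf x\propto(2,1)$, direct integration gives $E[y\mathbf a]\propto(11,4)$. With $K=\mathbb R^2$ the estimator therefore converges to the wrong direction.

The same term remains, as the mismatch covariance, in the later bounds of Genzel and Kutyniok [10] and Genzel and Kipp [9]. Methods that avoid it give up something else.

- Yang, Balasubramanian and Liu [25] replace $\mathbf a$ by its score, which requires a known, differentiable density. Recent work continues to assume a known density [16], while Babichev and Bach [3] learn the score in a finite basis. The uniform law has no such score.
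- For sparse vectors and monotone Lipschitz links, Dai, Song, Barber and Raskutti [7] allow an unknown design and obtain the rate $m^{-1/3}$, up to logarithms.
- Balabdaoui, Groeneboom and Hendrickx [4] obtain the rate $m^{-1/2}$ asymptotically, for smooth monotone links in fixed dimension.

The last two papers permit dependent entries, which we do not. In model (1.1) we obtain the Gaussian rate $(\omega+\sqrt u)/\sqrt m$ with no additive term, for arbitrary $K$, an unknown and possibly rough sensing law, and a possibly discontinuous link. To our knowledge such a bound is new even for one-bit measurements with uniform entries and unknown monotone link.

Vectors are in bold face, scalar functions act on them entrywise, and $\circ$ is the entrywise product. We write $B_2^d$ and $\mathbb S^{d-1}$ for the unit ball and sphere, $g$ and $\mathbf g$ for a standard normal variable and vector, and $C,c$ for positive absolute constants that may change from line to line.

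### 1.1 Estimator and main result

We assume that, for a known $\beta>0$, the law $\nu$ of $a$ satisfies

$$\nu(A)\ge\beta|A|\quad\text{for all Borel sets }A\subseteq[-2,2]. \tag{1.3}$$

Necessarily $\beta\le1/4$. Any other interval can be used, since an affine change of $a$ is absorbed into $\theta$.

Let $q(s)=(1-|s|)_+$, $Q(ds)=q(s)\,ds$ and $H(ds)=-q'(s)\,ds$. By (1.3) the derivatives $w=dQ/d\nu$ and $h=dH/d\nu$ exist and are bounded by $1/\beta$. For smooth $f$ they satisfy the Stein identity

$$E[h(a)f(a)]=E[w(a)f'(a)].$$

The Stein coefficients used in [14] give an identity of this form with $h(s)=s$, and the score gives one with $w=1$.

We estimate $w$ and $h$ from half of the sample. Let $n=\lfloor m/2\rfloor$, $N=nd$ and $r=\lceil\sqrt N\rceil$. Divide $[-1,1)$ into consecutive half-open cells $I_1,\dots,I_r$ of length $\ell=2/r$. Let $\bar p_k$ be the fraction of the $N$ entries of $\mathbf a_{n+1},\dots,\mathbf a_{2n}$ that fall in $I_k$. Set

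$$\widehat w(s)=\frac{Q(I_k)}{\max(\bar p_k,\beta\ell/2)},\qquad \widehat h(s)=\frac{H(I_k)}{\max(\bar p_k,\beta\ell/2)}\qquad(s\in I_k),$$

and let both vanish outside $[-1,1)$. They are bounded by $2/\beta$. From the other half of the sample form

$$\mathbf b_m=\frac1n\sum_{i=1}^n y_i\widehat h(\mathbf a_i),\qquad \Psi_m(\mathbf z)=\frac1n\sum_{i=1}^ny_i\Big[\langle\widehat w(\mathbf a_i),\mathbf z\circ\mathbf z\rangle\,\widehat h(\mathbf a_i)-\langle\widehat h(\mathbf a_i),\mathbf z\rangle\,\widehat w(\mathbf a_i)\circ\mathbf z\Big]. \tag{1.4}$$

**Definition 1.1 (Width, descent cone, $\psi_2$-norm).** Put $\omega(\mathcal T)=E\sup_{\mathbf t\in\mathcal T}\langle\mathbf g,\mathbf t\rangle$, $D(K,\mathbf z)=\{\tau(\mathbf t-\mathbf z):\tau\ge0,\ \mathbf t\in K\}$ and $\|X\|_{\psi_2}=\sup_{p\ge1}p^{-1/2}(E|X|^p)^{1/p}$.

Our estimator is any

$$\widehat{\mathbf x}_m\in\operatorname*{argmin}_{\mathbf z\in K\cap\mathbb S^{d-1},\ \langle\mathbf b_m,\mathbf z\rangle\ge0}L_m(\mathbf z),\qquad L_m(\mathbf z)=\sup_{\mathbf t\in D(K,\mathbf z)\cap B_2^d}\langle\Psi_m(\mathbf z),\mathbf t\rangle. \tag{1.5}$$

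If no point is feasible, take any point of $K\cap\mathbb S^{d-1}$. Otherwise the minimum is attained. Indeed, $L_m$ is the supremum over $\mathbf t\in K$ of the lower semicontinuous functions $\langle\Psi_m(\mathbf z),\mathbf t-\mathbf z\rangle_+/\|\mathbf t-\mathbf z\|_2$, read as zero at $\mathbf z=\mathbf t$.

**Definition 1.2 (Variation).** The link has *variation at most $V$* if $\theta=\theta_1-\theta_2$ with $\theta_1,\theta_2$ nondecreasing and $E|\theta_1(S)|+E|\theta_2(S)|\le V$.

For nondecreasing $\theta$ one may take $V=E|y|$. For $L$-Lipschitz $\theta$ and standardized $a$ one may take $V=E|y|+2L$.

**Definition 1.3 (Slopes).** Let $U_1,\dots,U_d$ be independent with density $q$, and independent of $\mathbf a$. For a set $J$ of one or two indices on which $\mathbf x$ does not vanish identically, put

$$S_J=\sum_{j\in J}x_jU_j+\sum_{j\notin J}x_ja_j,\qquad \lambda_J=\frac{d}{ds}E\,\theta(S_J+s)\Big|_{s=0}.$$

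These derivatives exist by Lemma 2.1. They play the role of $\lambda$ in (1.2).

**Theorem 1.1.** *Assume (1.1) and (1.3). Let $y$ be subgaussian, let $\theta$ have variation at most $V$, and suppose that all slopes satisfy $\lambda_J\ge\kappa>0$. Let $K\ne\{\mathbf x\}$ be a closed set containing $\mathbf x$, and put*

$$\mathcal T=D(K,\mathbf x)\cap\mathbb S^{d-1},\qquad \sigma=\beta^{-4}(\|y\|_{\psi_2}+V).$$

*There is an absolute constant $C_0$ such that, for $u\ge1$ and $m\ge C_0(\sigma/\kappa)^6(\omega(\mathcal T)^2+u)$, with probability at least $1-5e^{-u}$,*

$$\|\widehat{\mathbf x}_m-\mathbf x\|_2\le C_0\,\frac\sigma\kappa\,\frac{\omega(\mathcal T)+\sqrt u}{\sqrt m}. \tag{1.6}$$

**Remark 1.1.** The bias disappears because of a symmetry. Let $\mathbf b$ and $\Psi$ be the expectations of the expressions in (1.4), with $h,w$ in place of $\widehat h,\widehat w$. Lemma 2.1 shows that

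$$b_j=x_j\lambda_{\{j\}},\qquad M_{jk}:=E[y\,h(a_j)w(a_k)]=x_j\lambda_{\{j,k\}}\quad(j\ne k), \tag{1.7}$$

where we set $\lambda_J=\kappa$ if $\mathbf x$ vanishes on $J$. The factor in $b_j$ depends on $j$, so $\mathbf b$ need not be parallel to $\mathbf x$. However, $M_{jk}$ and $M_{kj}$ carry the *same* factor, so $x_kM_{jk}=x_jM_{kj}$ exactly. The field $\Psi$ combines these equations.

**Lemma 1.1.** *Under the assumptions of Theorem 1.1, $\kappa\le\langle\mathbf b,\mathbf x\rangle\le\|\mathbf b\|_2\le\sigma/4$. Moreover, for all $\mathbf z\in B_2^d$,*

$$\langle\Psi(\mathbf z),\mathbf x-\mathbf z\rangle\ge\kappa\big(\|\mathbf z\|_2^2-\langle\mathbf x,\mathbf z\rangle^2\big),\qquad \|\Psi(\mathbf z)\|_2\le\tfrac\sigma2\|\mathbf z-\mathbf x\|_2.$$

*Proof.* The diagonal terms in (1.4) cancel, leaving

$$\Psi(\mathbf z)_j=\sum_{k\ne j}(z_k^2M_{jk}-z_jz_kM_{kj}). \tag{1.8}$$

By (1.7),

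$$\langle\Psi(\mathbf z),\mathbf t\rangle=\sum_{j<k}\lambda_{\{j,k\}}(x_jz_k-x_kz_j)(t_jz_k-t_kz_j).$$

Hence $\Psi(\mathbf x)=0$. Taking $\mathbf t=\mathbf x-\mathbf z$ and using Lagrange's identity gives the lower bound on $\langle\Psi(\mathbf z),\mathbf x-\mathbf z\rangle$. Also $\langle\mathbf b,\mathbf x\rangle=\sum_jx_j^2\lambda_{\{j\}}\ge\kappa$.

Since $Eh(a)=H(\mathbb R)=0$, we have $\|\langle h(\mathbf a),\mathbf t\rangle\|_{L^2}\le\|\mathbf t\|_2/\beta$. Thus $\|\mathbf b\|_2\le\sqrt2\|y\|_{\psi_2}/\beta\le\sigma/4$. Next,

$$\langle\Psi(\mathbf z),\mathbf t\rangle=E\big[y\big(\phi(\mathbf z,\mathbf z,\mathbf t)-\phi(\mathbf z,\mathbf t,\mathbf z)\big)\big],\qquad \phi(\mathbf z,\mathbf z',\mathbf t)=\langle w(\mathbf a),\mathbf z\circ\mathbf z'\rangle\langle h(\mathbf a),\mathbf t\rangle. \tag{1.9}$$

The form $\phi$ is trilinear, with $L^2$ norm at most $\beta^{-2}\|\mathbf z\|_2\|\mathbf z'\|_2\|\mathbf t\|_2$. Therefore $\|\Psi(\mathbf z)-\Psi(\mathbf x)\|_2\le4\sqrt2\,\beta^{-2}\|y\|_{\psi_2}\|\mathbf z-\mathbf x\|_2$, and $\beta\le1/4$ finishes the proof. ∎

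For monotone links the slope condition holds uniformly in $\mathbf x$ and $d$.

**Corollary 1.1.** *Let $a$ have mean zero and finite variance and satisfy (1.3). Let $y$ be subgaussian, and let $\theta$ be nondecreasing with $\theta(s_0)>\theta(-s_0)$, where $s_0=\sqrt\beta/32$. Then for all $d$, all $K$ and $\mathbf x$ as in Theorem 1.1, $m\ge2$ and $u\ge1$, with probability at least $1-5e^{-u}$,*

$$\|\widehat{\mathbf x}_m-\mathbf x\|_2\le C_1\frac{\omega(\mathcal T)+\sqrt u}{\sqrt m}.$$

*The constant $C_1$ depends only on $\nu$, $\beta$ and $\|y\|_{\psi_2}/(\theta(s_0)-\theta(-s_0))$.*

*Proof.* Apply Theorem 1.1 with $V=\|y\|_{\psi_2}$ and with $\kappa$ from Proposition 2.1. If its condition on $m$ fails, the asserted bound exceeds $2$ once $C_1\ge2\sqrt{C_0}(\sigma/\kappa)^3$, and so holds trivially. ∎

When $K$ is convex, the same accuracy is reached by an iteration whose steps cost $O(md)$ operations and one projection.

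**Theorem 1.2.** *In the setting of Theorem 1.1 let $K$ be convex, let $\Pi$ be the Euclidean projection onto $K\cap B_2^d$, and put $\rho=\kappa/\sigma$. Define*

$$\mathbf z_0=\Pi\Big(\frac{\rho^2}{\kappa}\mathbf b_m\Big),\qquad \mathbf z_{l+1}=\Pi\Big(\mathbf z_l+\frac{\rho^4}{4\kappa}\big[\Psi_m(\mathbf z_l)+\kappa(1-\|\mathbf z_l\|_2^2)\mathbf z_l\big]\Big).$$

*With probability at least $1-5e^{-u}$, for every $l\ge0$, the error $\|\mathbf z_l-\mathbf x\|_2$ is at most the larger of $(1-\rho^6/64)^l$ and the right side of (1.6).*

Only a lower bound on the slopes and an upper bound on $\sigma$ are needed to run it.

**Remark 1.2.** Compared with (1.2), the bound (1.6) has no term $\alpha$ and has $\sqrt u$ in place of $u$. It also needs no tail assumption on $a$.

It covers both contamination models of [14], for every level $\epsilon<1$ and every unknown standardized contaminant $a'$, including discrete ones. For the mixture model, (1.3) holds with $\beta=(1-\epsilon)e^{-2}/\sqrt{2\pi}$. For $\sqrt{1-\epsilon}\,g+\sqrt\epsilon\,a'$ it holds with $\beta=e^{-5/(2-2\epsilon)}/\sqrt{2\pi}$, by Jensen's inequality. When $K$ is the set of $s$-sparse vectors the rate is $\sqrt{s\log(ed/s)/m}$, the minimax order in linear regression with Gaussian noise [22].

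In exchange we assume (1.3) and the two conditions on the link. We have not optimized the powers of $\beta$ and $\sigma/\kappa$, and we claim no efficient algorithm for nonconvex $K$. Some condition such as (1.3) is unavoidable, by Theorem 2.2. For laws that violate it, Theorem 2.1 sharpens the bound on $\alpha$ in (1.2).

Section 2 proves (1.7), bounds the slopes of monotone links, and treats general sensing laws. Section 3 proves Theorems 1.1 and 1.2. Appendix A states the results we quote, and Appendix B contains the chaining argument.

## 2. Slope and discrepancy bounds via Stein's method

### 2.1 The pairwise identity

Integration by parts against a weight is the idea behind weighted average derivatives [18, 21], and reweighting a design toward a convenient law appears in [6]. We reweight only two coordinates at a time, which keeps the weights bounded independently of $d$.

For $|J|\in\{1,2\}$ write $R_J=\sum_{j\notin J}x_ja_j$ and $\Theta_J(s)=E\,\theta(s+R_J)$. When $\mathbf x_J\ne0$, let $g_J$ be the density of $\sum_{j\in J}x_jU_j$. It is Lipschitz and vanishes for $|s|\ge\|\mathbf x_J\|_1$.

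**Lemma 2.1.** *Assume (1.3) and let $\theta$ have variation at most $V$. Then*

$$E|\theta_1(s+R_J)|+E|\theta_2(s+R_J)|\le4V/\beta^2\qquad\text{for }|s|\le\tfrac32\|\mathbf x_J\|_1. \tag{2.1}$$

*The slopes exist, $\lambda_J=-\int\Theta_Jg_J'$, and (1.7) holds.*

*Proof.* Consider the events $A_\pm=\{\pm\langle\mathbf a_J,\mathbf x_J\rangle\ge\frac32\|\mathbf x_J\|_1\}$. They are independent of $R_J$, and by (1.3) each has probability at least $\beta^2/4$. On $A_+$ we have $\theta_i(s+R_J)_+\le\theta_i(S)_+$, and on $A_-$ we have $\theta_i(s+R_J)_-\le\theta_i(S)_-$. Taking expectations gives (2.1).

Thus $\Theta_J$ is bounded on a neighborhood of the support of $g_J$. Dominated convergence applied to $E\theta(S_J+s)=\int\Theta_J(v)g_J(v-s)\,dv$ gives the formula for $\lambda_J$.

For $J=\{j,k\}$, independence yields

$$M_{jk}=\iint\Theta_J(x_js+x_ks')\,H(ds)Q(ds'). \tag{2.2}$$

If $\mathbf x_J=0$ this vanishes, because $H(\mathbb R)=0$. Otherwise, for every smooth $f$,

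$$\iint f(x_js+x_ks')\,H(ds)Q(ds')=x_j\int f'g_J=-x_j\int fg_J'.$$

So the image of $H\otimes Q$ under $(s,s')\mapsto x_js+x_ks'$ has density $-x_jg_J'$, and $M_{jk}=x_j\lambda_J$. The same argument with one variable gives $b_j=x_j\lambda_{\{j\}}$. ∎

### 2.2 Monotone functions

**Proposition 2.1.** *Let $a$ have mean zero and finite variance and satisfy (1.3), and let $s_0=\sqrt\beta/32$. There is $c_\nu>0$, depending only on $\nu$ and $\beta$, such that*

$$\lambda_J\ge c_\nu\big(\theta(s_0)-\theta(-s_0)\big)$$

*for all $d,\mathbf x,J$ as in Definition 1.3 and all nondecreasing $\theta$ with $E|\theta(S)|<\infty$.*

*Proof.* By Lemma 2.1, Fubini's theorem and integration by parts, $\lambda_J=\int f_J\,d\theta$. Here $f_J(s)=Eg_J(s-R_J)$ is the continuous density of $S_J$. It suffices to bound $f_J$ below on $[-s_0,s_0]$.

We use the standard splitting of a minorized law. By (1.3), $\nu=\beta Q+(1-\beta)\nu'$, where $\nu'$ is a probability law with mean zero and finite variance. Let $Y_1,Y_2,\dots$ be independent with law $\nu'$. There are $\zeta,c_1>0$ such that, in every dimension,

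$$P\Big[\Big|\sum_jt_jY_j\Big|\le s_0\Big]\ge c_1\qquad\text{if }\|\mathbf t\|_2\le1\text{ and }\|\mathbf t\|_\infty\le\zeta. \tag{2.3}$$

Otherwise these probabilities would tend to zero along a sequence with $\|\mathbf t\|_\infty\to0$. By Lindeberg's theorem a subsequence of the sums converges to a centered, possibly degenerate, normal law. That law charges $(-s_0,s_0)$, a contradiction.

Let $A$ be a random set containing $J$, and containing each other index independently with probability $\beta$. With $A$, $(U_j)$ and $(Y_j)$ independent, $S_J$ has the law of

$$\sum_{j\in A}x_jU_j+\sum_{j\notin A}x_jY_j.$$

With probability at least $\beta^{1/\zeta^2}$, the set $A$ contains every $j$ with $|x_j|>\zeta$. Given this, $\|\mathbf x_A\|_2^2$ lies in $[0,1]$ and has mean at least $\beta$. So it is at least $\beta/2$ with conditional probability at least $\beta/2$.

Fix a set $A$ with both properties. The first sum has a symmetric log-concave density $f$, with standard deviation $v\in[\sqrt{\beta/12},1]$. By Lemma A.5 it gives mass at most $1/2$ to $[-v/4,v/4]$. By Chebyshev's inequality it gives mass at least $3/4$ to $[-2v,2v]$. As $f$ is nonincreasing on $[0,\infty)$, it follows that $f\ge1/(16v)\ge1/16$ on $[-v/4,v/4]\supseteq[-2s_0,2s_0]$. Applying (2.3) to the second sum, we obtain $f_J\ge c_1\beta^{1+1/\zeta^2}/32$ on $[-s_0,s_0]$. ∎

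### 2.3 General sensing distributions

In this subsection (1.3) is dropped, and $a$ has mean zero and variance one. Let $a^*$ have the zero bias law of $a$, defined by $E[af(a)]=Ef'(a^*)$. As in [14], put $\gamma_a=d_1(a,a^*)$, where $d_1$ is the Wasserstein distance.

For the sign function, symmetric $a$, $\|\mathbf x\|_\infty\le1/2$ and small $\gamma_a\|\mathbf x\|_3^3$, it is shown in [14], refining [2], that

$$\alpha\le(10\,\gamma_aE|a|^3\|\mathbf x\|_\infty)^{1/2}.$$

The next theorem removes the square root, the symmetry assumption and the moment factor.

**Theorem 2.1.** *Let $\theta$ be the sum of an $L_1$-Lipschitz function and a function of total variation $L_2$, and put $L=L_1+L_2$. If $\|\mathbf x\|_\infty\le1/2$, then*

$$\alpha\le CL\gamma_a\|\mathbf x\|_4^2\le CL\gamma_a\|\mathbf x\|_\infty.$$

*Proof.* Assign the indices one at a time to whichever of three groups $G_1,G_2,G_3$ currently has the smallest sum of $x_j^2$. The final sums differ by at most $1/4$, so each is at least $1/6$. Let $S_i=\sum_{j\in G_i}x_ja_j$. By Lemma A.4 there are independent pairs $(S_i,Z_i)$, with $Z_i$ centered normal of the same variance as $S_i$, such that

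$$E|S_i-Z_i|\le\epsilon:=12\gamma_a\|\mathbf x\|_3^3.$$

Each $Z_i$ has density at most $1$.

The next step is a form of Mattner's convolution inequality [17]. Suppose exactly one of $S_2+S_3$ and $Z_2+Z_3$ lies in a given half-line with endpoint $s$. Then $|Z_2+Z_3-s|\le2|S_i-Z_i|$ for $i=2$ or $i=3$. Conditioning on $(S_i,Z_i)$ shows that each of these two events has probability at most $4\epsilon$.

Put $\bar\theta(s)=E\theta(s+Z_2+Z_3)$. Write the bounded variation part of $\theta$ as a difference of monotone functions and integrate the last bound over their level sets. Use the coupling directly for the Lipschitz part. This gives

$$\sup_s|E\theta(s+S_2+S_3)-\bar\theta(s)|\le8L\epsilon.$$

Hence, for every unit vector $\mathbf t$ supported on $G_1$,

$$\big|E[\langle\mathbf a,\mathbf t\rangle(\theta(S)-\bar\theta(S_1))]\big|\le8L\epsilon. \tag{2.4}$$

As $Z_2+Z_3$ has variance at least $1/3$, both $\bar\theta'$ and $\bar\theta''$ are bounded by $CL$. We may therefore use the zero bias argument given in [14] for smooth links. For $j\in G_1$, couple $a_j$ and $a_j^*$ optimally and independently of the other entries. Then

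$$E[a_j\bar\theta(S_1)]=x_jE\bar\theta'\big(S_1+x_j(a_j^*-a_j)\big).$$

This differs from $\lambda_0x_j$ by at most $CL|x_j|(\gamma_a|x_j|+\epsilon)$, where

$$\lambda_0=E\bar\theta'(Z_1)=\frac d{ds}E\theta(g+s)\Big|_{s=0}.$$

Combining this with (2.4), the restriction of $E[y\mathbf a]-\lambda_0\mathbf x$ to $G_1$ has norm at most $CL(\gamma_a\|\mathbf x\|_4^2+\epsilon)$. The same holds on $G_2$ and $G_3$, with the same $\lambda_0$. Finally, $\alpha$ is the distance from $E[y\mathbf a]$ to the line spanned by $\mathbf x$, and $\|\mathbf x\|_3^3\le\|\mathbf x\|_4^2\le\|\mathbf x\|_\infty$. ∎

It is known that Bernoulli sensing cannot distinguish certain very sparse vectors [2]. The following quantitative version shows that the order $\gamma_a\|\mathbf x\|_\infty$ is best possible for *any* estimator, up to a factor $\sqrt{\log(1/\gamma_a)}$.

**Theorem 2.2.** *Let $0<\gamma,\mu\le1/2$ and $d\ge\mu^{-2}+3$. There are a symmetric variable $a$ of variance one, with $\|a\|_{\psi_2}\le C$ and $\gamma_a\le\gamma$, and unit vectors $\mathbf x^\pm$ with $\|\mathbf x^\pm\|_\infty\le\mu$, such that*

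$$\operatorname{sign}\langle\mathbf a,\mathbf x^+\rangle=\operatorname{sign}\langle\mathbf a,\mathbf x^-\rangle\ \text{ a.s.},\qquad \|\mathbf x^+-\mathbf x^-\|_2\ge\frac{c\gamma\mu}{\sqrt{\log(1/\gamma)}}.$$

*Consequently, for every $m$, any estimator based on one-bit measurements errs by at least half this distance, with probability at least $1/2$, at one of the two vectors.*

*Proof.* Let $\tau=c_0\gamma$ with $c_0$ a small absolute constant, and let $M=3\sqrt{\log(1/\tau)}$. Let $X$ be the point of $\tau(\mathbb Z+\frac12)\cap[-M,M]$ nearest to $g$, and put $a=X/\|X\|_{L^2}$. Since $|X-g|\le\tau+(|g|-M)_+$, we have $\|a-g\|_{L^2}\le C\tau$ and $\|a\|_{\psi_2}\le C$.

The number $\gamma_a$ is the supremum of $|E[af(a)-f'(a)]|$ over $f$ with $f(0)=f'(0)=0$ and $f'$ 1-Lipschitz. The function $sf(s)-f'(s)$ has Gaussian mean zero, and its derivative is bounded in absolute value by $1+\frac32s^2$. Thus

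$$\gamma_a\le E\big[|a-g|(1+\tfrac32a^2+\tfrac32g^2)\big]\le C\tau\le\gamma.$$

Choose an odd $k\in[\mu^{-2},\mu^{-2}+2]$, put $\epsilon=\tau/(4M)$, and let

$$\mathbf x^\pm=(k+\epsilon^2)^{-1/2}(\underbrace{1,\dots,1}_{k},\pm\epsilon,0,\dots,0).$$

For copies $X_j$ of $X$ we have $|X_1+\dots+X_k|\ge\tau/2>\epsilon|X_{k+1}|$, so the two signs agree. Finally $\|\mathbf x^+-\mathbf x^-\|_2\ge\epsilon\mu$. ∎

## 3. Proofs of Theorems 1.1 and 1.2

Both theorems follow from Lemma 1.1 and a bound on

$$\Delta=\max\Big\{\sup_{\mathbf t\in\mathcal T\cup\{\mathbf x\}}|\langle\mathbf b_m-\mathbf b,\mathbf t\rangle|,\ \sup_{\mathbf z\in K\cap B_2^d,\ \mathbf t\in\mathcal T}|\langle\Psi_m(\mathbf z)-\Psi(\mathbf z),\mathbf t\rangle|\Big\}.$$

By continuity these suprema may be taken over countable sets, so $\Delta$ is measurable.

**Lemma 3.1 (Concentration).** *Under the assumptions of Theorem 1.1, for $1\le u\le n$, with probability at least $1-5e^{-u}$,*

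$$\Delta\le C\sigma\,\frac{\omega(\mathcal T)+\sqrt u}{\sqrt m}.$$

We first deduce the theorems. By Lemma 1.1, $\rho=\kappa/\sigma\le1/4$. For $C_0$ large, the condition on $m$ ensures that $u\le n$ and that, on the event of Lemma 3.1,

$$\Delta\le\kappa\rho^2/32. \tag{3.1}$$

We work on that event.

*Proof of Theorem 1.1.* Since $\langle\mathbf b_m,\mathbf x\rangle\ge\kappa-\Delta>0$, the vector $\mathbf x$ is feasible in (1.5). Since $\Psi(\mathbf x)=0$, we have $L_m(\mathbf x)\le\Delta$.

Suppose that $\mathbf z=\widehat{\mathbf x}_m\ne\mathbf x$, and put $\mathbf t=(\mathbf x-\mathbf z)/\|\mathbf x-\mathbf z\|_2$. Then $\mathbf t\in D(K,\mathbf z)$ and $-\mathbf t\in\mathcal T$, so Lemma 1.1 gives

$$\Delta\ge L_m(\mathbf z)\ge\langle\Psi(\mathbf z),\mathbf t\rangle-\Delta\ge\kappa\,\frac{1-\langle\mathbf x,\mathbf z\rangle^2}{\|\mathbf x-\mathbf z\|_2}-\Delta.$$

As $4(1-\langle\mathbf x,\mathbf z\rangle^2)=\|\mathbf x-\mathbf z\|_2^2\|\mathbf x+\mathbf z\|_2^2$, we obtain

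$$\|\mathbf x-\mathbf z\|_2\,\|\mathbf x+\mathbf z\|_2^2\le8\Delta/\kappa\le\rho^2/4. \tag{3.2}$$

Next, $\mathbf z=\mathbf x-\|\mathbf x-\mathbf z\|_2\mathbf t$ is feasible, so

$$0\le\langle\mathbf b_m,\mathbf z\rangle\le\langle\mathbf b,\mathbf z\rangle+3\Delta\le\tfrac\sigma4\|\mathbf x+\mathbf z\|_2-\kappa+3\Delta.$$

Hence $\|\mathbf x+\mathbf z\|_2\ge2\rho$. Now (3.2) gives $\|\mathbf x-\mathbf z\|_2\le1/16$, so that $\|\mathbf x+\mathbf z\|_2^2\ge2$. A second use of (3.2) gives $\|\mathbf x-\mathbf z\|_2\le4\Delta/\kappa$. ∎

*Proof of Theorem 1.2.* Put $F(\mathbf z)=\Psi(\mathbf z)+\kappa(1-\|\mathbf z\|_2^2)\mathbf z$. For $\mathbf z\in B_2^d$ write $p=\langle\mathbf x,\mathbf z\rangle$ and $v=\|\mathbf z\|_2^2$. By Lemma 1.1,

$$\kappa^{-1}\langle F(\mathbf z),\mathbf x-\mathbf z\rangle\ge v-p^2+(1-v)(p-v)=p\,\|\mathbf x-\mathbf z\|_2^2+(p-v)^2. \tag{3.3}$$

The same lemma gives $\|F(\mathbf z)\|_2\le(\sigma/2+2\kappa)\|\mathbf z-\mathbf x\|_2\le\sigma\|\mathbf z-\mathbf x\|_2$.

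By convexity, $\|\Pi\mathbf v-\mathbf x\|_2^2\le\langle\mathbf v-\mathbf x,\Pi\mathbf v-\mathbf x\rangle$. Hence for all $\mathbf v,\mathbf v'$,

$$\|\Pi\mathbf v-\mathbf x\|_2\le\|\mathbf v'-\mathbf x\|_2+\sup_{\mathbf t\in\mathcal T}|\langle\mathbf v-\mathbf v',\mathbf t\rangle|. \tag{3.4}$$

Let $e_l=\|\mathbf z_l-\mathbf x\|_2$. Lemma 1.1 gives $\|\rho^2\mathbf b/\kappa-\mathbf x\|_2^2\le1-\rho^2$, so $e_0\le1-\rho^2/4$ by (3.4) and (3.1).

Suppose $e_l\le1-\rho^2/4$, and put $\tau=\rho^4/4$. At $\mathbf z_l$ we have $p\ge1-e_l\ge\rho^2/4=\tau/\rho^2$. By (3.3),

$$\|\mathbf z_l+(\tau/\kappa)F(\mathbf z_l)-\mathbf x\|_2^2\le(1-2\tau p+\tau^2/\rho^2)e_l^2\le\big(1-\tau(1-e_l)\big)e_l^2.$$

Therefore (3.4) yields

$$e_{l+1}\le\Phi(e_l),\qquad \Phi(e)=e-\tfrac\tau2e(1-e)+\tau\Delta/\kappa.$$

Let $e_*=8\Delta/\kappa\le\rho^2/4$. For $e_*\le e\le1-\rho^2/4$ we have $e(1-e)\ge4\Delta/\kappa$, and so

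$$\Phi(e)\le e-\tfrac\tau4e(1-e)\le(1-\rho^6/64)e.$$

Since $\Phi$ is increasing on $[0,1]$, also $\Phi(e)\le e_*$ for $e\le e_*$. By induction, $e_l\le1-\rho^2/4$ and $e_l\le\max\{e_*,(1-\rho^6/64)^l\}$ for all $l$. ∎

### 3.1 Preliminaries

Without smoothness of $\nu$ we cannot expect $\widehat h$ and $\widehat w$ to be close to $h$ and $w$ pointwise. It suffices that their integrals over intervals be close. Put $d\widehat H=\widehat h\,d\nu$, $d\widehat Q=\widehat w\,d\nu$ and

$$\delta=\sup_{I\text{ an interval}}\max\{|\widehat H(I)-H(I)|,\ |\widehat Q(I)-Q(I)|\}.$$

**Lemma 3.2.** *For $1\le u\le N$, with probability at least $1-3e^{-u}$, we have $\delta\le C\beta^{-1}\sqrt{u/N}$.*

*Proof.* Write $p_k=\nu(I_k)\ge\beta\ell$ and $\widehat p_k=\max(\bar p_k,\beta\ell/2)$. Let $c_k=H(I_k)$, so that $|c_k|\le\ell$. Then

$$\widehat H(I_k)-H(I_k)=\frac{c_k}{p_k}(p_k-\bar p_k)+c_k\xi_k,\qquad \xi_k=\frac{p_k}{\widehat p_k}+\frac{\bar p_k}{p_k}-2.$$

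If $\widehat p_k=\bar p_k$, then $\xi_k=(\sqrt{p_k}-\sqrt{\bar p_k})^2(p_k^{-1/2}+\bar p_k^{-1/2})^2$. Otherwise $\bar p_k<p_k/2$ and $0\le\xi_k\le2p_k/(\beta\ell)$. In both cases

$$0\le\xi_k\le\frac{24}{\beta\ell}\big(\sqrt{p_k}-\sqrt{\bar p_k}\big)^2.$$

Add the complement of $[-1,1)$ as an extra cell. The squared Hellinger distance is at most the relative entropy, so $\sum_k|c_k|\xi_k\le24\beta^{-1}\mathrm{KL}(\bar p\,\|\,p)$. By Lemma A.3 with $t=N/2$, with probability at least $1-e^{-u}$,

$$\mathrm{KL}(\bar p\,\|\,p)\le2(r+u)/N\le6\sqrt{u/N}.$$

For the linear terms, let $Z=\max_k|\sum_{i\le k}(c_i/p_i)(p_i-\bar p_i)|$. This is the largest absolute centered empirical mean of the functions $f_k=\sum_{i\le k}(c_i/p_i)\mathbf 1_{I_i}$, which are bounded by $1/\beta$. After symmetrization, and conditionally on the sample, these means form a martingale in $k$. Doob's inequality gives $EZ\le4/(\beta\sqrt N)$. By the bounded differences inequality, $Z\le(4+\sqrt{2u})/(\beta\sqrt N)$ with probability at least $1-e^{-u}$.

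We have now bounded $|\widehat H(I)-H(I)|$ for $I=I_1\cup\dots\cup I_k$. Within a cell, the distribution function of $\widehat H$ is monotone, while that of $H$ varies by at most $\ell\le2/\sqrt N$. The bound therefore extends to all half-lines, and then to all intervals. The proof for $Q$ is identical and uses the same entropy event. ∎

Let $\widetilde{\mathbf b}$ and $\widetilde\Psi$ be the conditional expectations of $\mathbf b_m$ and $\Psi_m$ given $\mathbf a_{n+1},\dots,\mathbf a_{2n}$.

**Lemma 3.3.** *For $\mathbf z\in B_2^d$, both $\|\widetilde{\mathbf b}-\mathbf b\|_2$ and $\|\widetilde\Psi(\mathbf z)-\Psi(\mathbf z)\|_2$ are at most $CV\beta^{-3}\delta\sqrt d$.*

*Proof.* If $f$ is monotone on $[-1,1]$, the sets $\{f>s\}$ and $\{f<-s\}$ are intervals. Hence $|\int f\,d(\widehat H-H)|\le2\delta\sup|f|$, and likewise for $\widehat Q-Q$.

Let $\widetilde M_{jk}$ be given by (2.2) with $\widehat H,\widehat Q$ in place of $H,Q$. By (2.1), on $[-1,1]^2$ the integrand is a difference of two functions that are monotone in each variable and bounded by $4V/\beta^2$. Write

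$$\widehat H\otimes\widehat Q-H\otimes Q=(\widehat H-H)\otimes\widehat Q+H\otimes(\widehat Q-Q).$$

The measures $\widehat Q$ and $H$ have total variation at most $2/\beta$. It follows that $|\widetilde M_{jk}-M_{jk}|\le\epsilon:=CV\beta^{-3}\delta$. Similarly $|\widetilde b_j-b_j|\le\epsilon$.

Formula (1.8) holds for $\widetilde\Psi$ with $\widetilde M$ in place of $M$. So the $j$th coordinate of $\widetilde\Psi(\mathbf z)-\Psi(\mathbf z)$ is at most $\epsilon(1+\sqrt d\,|z_j|)$ in absolute value, and the claim follows. ∎

The factor $\sqrt d$ will be cancelled because the weights were estimated from $N=nd$ scalar observations.

### 3.2 Proving Lemma 3.1 via generic chaining

We use the following multiplier bound. Its proof, in Appendix B, follows the chaining method of Dirksen [8], also used in [14]. Here $P_n$ denotes the average over $n$ independent copies.

**Lemma 3.4.** *Let $\mathcal V$ be a bounded subset of a Euclidean space. Let $(f_{\mathbf v})_{\mathbf v\in\mathcal V}$ be a continuous process, defined jointly with a subgaussian variable $y$, such that $\|f_{\mathbf v}\|_{\psi_2}\le A$ and $\|f_{\mathbf v}-f_{\mathbf v'}\|_{\psi_2}\le A\|\mathbf v-\mathbf v'\|_2$. For $1\le u\le n$, with probability at least $1-e^{-u}$,*

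$$\sup_{\mathbf v\in\mathcal V}|(P_n-E)(yf_{\mathbf v})|\le CA\|y\|_{\psi_2}\frac{\omega(\mathcal V)+\sqrt u}{\sqrt n}.$$

*Proof of Lemma 3.1.* Condition on $\mathbf a_{n+1},\dots,\mathbf a_{2n}$ lying in the event of Lemma 3.2. Then $\delta\sqrt d\le C\beta^{-1}\sqrt{u/n}\le C/\beta$. By Lemma 3.3, replacing $\mathbf b,\Psi$ with $\widetilde{\mathbf b},\widetilde\Psi$ changes $\Delta$ by at most $CV\beta^{-4}\sqrt{u/n}$.

The variables $\widehat h(a_j)$ are independent and bounded by $2/\beta$. Their common mean $\widehat H(\mathbb R)$ is at most $\delta$ in absolute value. Hoeffding's inequality gives

$$\|\langle\widehat h(\mathbf a),\mathbf t\rangle\|_{\psi_2}\le(C/\beta+\delta\sqrt d)\|\mathbf t\|_2\le C\beta^{-1}\|\mathbf t\|_2.$$

Also $|\langle\widehat w(\mathbf a),\mathbf z\circ\mathbf z'\rangle|\le2\beta^{-1}\|\mathbf z\|_2\|\mathbf z'\|_2$. So the trilinear form $\widehat\phi$, defined as in (1.9) from $\widehat h$ and $\widehat w$, has $\psi_2$-norm at most $C\beta^{-2}\|\mathbf z\|_2\|\mathbf z'\|_2\|\mathbf t\|_2$.

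Lemma 3.4 therefore applies, with $A=C\beta^{-2}$, to each of the processes

$$\langle\widehat h(\mathbf a),\mathbf t\rangle\ \text{ on }\mathcal T\cup\{\mathbf x\},\qquad \widehat\phi(\mathbf z,\mathbf z,\mathbf t)-\widehat\phi(\mathbf z,\mathbf t,\mathbf z)\ \text{ on }(K\cap B_2^d)\times\mathcal T.$$

The first index set has width at most $\omega(\mathcal T)+2$. Since $K\cap B_2^d\subseteq\mathbf x+[0,2]\,\mathcal T$, the second has width at most

$$\omega(\mathcal T)+2E\Big(\sup_{\mathbf t\in\mathcal T}\langle\mathbf g,\mathbf t\rangle\Big)_+\le3\omega(\mathcal T)+2.$$

Outside events of total probability $5e^{-u}$ we conclude that

$$\Delta\le CV\beta^{-4}\sqrt{u/n}+C\beta^{-2}\|y\|_{\psi_2}\frac{\omega(\mathcal T)+\sqrt u}{\sqrt n}.$$

As $n\ge m/3$, the lemma follows. ∎

## Appendix A. Additional lemmas

**Lemma A.1 (Bernstein's inequality for products; see [5, 24]).** *If $X$ and $Y$ are subgaussian and $s>0$, then with probability at least $1-2e^{-s}$,*

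$$|(P_n-E)(XY)|\le C\|X\|_{\psi_2}\|Y\|_{\psi_2}\big(\sqrt{s/n}+s/n\big).$$

**Lemma A.2 (Majorizing measure theorem [23, Theorem 2.4.1]).** *A finite subset $\mathcal V$ of a Euclidean space has subsets $\mathcal A_l$ with $|\mathcal A_l|\le2^{2^l}$, equal to $\mathcal V$ for large $l$, whose nearest point maps $\pi_l$ satisfy $\sup_{\mathbf v\in\mathcal V}\sum_{l\ge0}2^{l/2}\|\mathbf v-\pi_l\mathbf v\|_2\le C\omega(\mathcal V)$.*

**Lemma A.3 (Agrawal [1]).** *If $\bar p$ is the empirical law of $N$ independent draws from a law $p$ on $k$ points, then $E\exp(t\,\mathrm{KL}(\bar p\,\|\,p))\le(1-t/N)^{-(k-1)}$ for $0\le t<N$.*

**Lemma A.4 (Goldstein [11, Theorem 1.1], with the coupling of [13]).** *If $a$ has mean zero and variance one and $\mathbf t\ne0$, then $d_1(\langle\mathbf a,\mathbf t\rangle,\|\mathbf t\|_2\,g)\le2\gamma_a\|\mathbf t\|_3^3/\|\mathbf t\|_2^2$.*

**Lemma A.5 ([15, Lemma 5.5]).** *A log-concave density on $\mathbb R$ with standard deviation $v$ is bounded by $1/v$.*

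## Appendix B. Additional proofs

*Proof of Lemma 3.4.* By scaling, continuity and monotone convergence we may assume that $A=\|y\|_{\psi_2}=1$ and that $\mathcal V$ is finite. By Lemma A.1 with $s=n+2$, the event $\Omega_0=\{P_ny^2\le C\}$ has probability at least $1-e^{-u}/2$.

For a subgaussian variable $f$ and $s\ge1$, we claim that

$$|(P_n-E)(yf)|\le C\|f\|_{\psi_2}\sqrt{s/n} \tag{B.1}$$

holds on $\Omega_0$, outside an event of probability $2e^{-s}$. For $s\le n$ this is Lemma A.1. For $s>n$ that lemma gives $P_nf^2\le C\|f\|_{\psi_2}^2s/n$, and (B.1) follows from the Cauchy–Schwarz inequality.

Take the sets of Lemma A.2, and let $l_0\ge0$ be least with $2^{l_0}\ge u$. Apply (B.1) with $s=2^{l+3}$ to the variables $f_{\pi_{l_0}\mathbf v}$ for $l=l_0$, and to the increments $f_{\pi_l\mathbf v}-f_{\pi_{l-1}\mathbf v}$ for $l>l_0$. The exceptional events have total probability at most

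$$\sum_{l\ge l_0}2\cdot2^{2^{l+1}}e^{-2^{l+3}}\le e^{-u}/2.$$

On $\Omega_0$ and outside these events, summing along the chain gives, for every $\mathbf v$,

$$\sqrt n\,|(P_n-E)(yf_{\mathbf v})|\le C2^{l_0/2}+C\sum_{l>l_0}2^{l/2}\|\pi_l\mathbf v-\pi_{l-1}\mathbf v\|_2\le C\big(\sqrt u+\omega(\mathcal V)\big).\qquad∎$$
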